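\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{geometry}

\title{Minimal differential closures are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\fr}{Fr}
\DeclareMathOperator{\dcf}{DCF}
\DeclareMathOperator{\tp}{tp}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
We prove that the differential closure of a differentially perfect field $K$ is minimal over $K$ if and only if it is algebraic over $K$. This holds in every characteristic and for any finite number of commuting derivations. It also holds for derivations of the Frobenius map, for which we first show that the closure exists. For finitely generated ordinary differential fields of positive characteristic we describe all isolated types, and we deduce that the closure contains infinitely many algebraically independent copies of itself. The main tool is the linear disjointness of a strict field from the constants of its extensions.
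\end{abstract}

\maketitle

\section{Introduction}

This paper is about the minimality of differential closures. A \textit{differential closure} of a differential field $K$ is a differentially closed extension of $K$ which embeds over $K$ into every other one. It is \textit{minimal} if none of its proper subfields containing $K$ is differentially closed. Sacks conjectured that differential closures are minimal, as algebraic closures are (see \cite{Sacks}). Kolchin \cite{KolCon}, Rosenlicht \cite{Ros} and Shelah \cite{Sh} showed that this fails for $K=\Qq$. On the other hand, Singer \cite{Singer} found fields which are not differentially closed and have a minimal closure, and Le\'on S\'anchez and Tressl \cite{LST} extended his examples to all differentially large fields of characteristic zero. In these examples the closure is an algebraic extension. This leaves the problem of determining the fields over which Sacks' conjecture is true. We solve it in all characteristics.

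Let us fix the setting. We denote by $T$ any of the following theories.
\begin{enumerate}
\item The model companion $\dcf_{p,m}$ of the theory of fields of characteristic $p\geq 0$ with $m\geq 1$ commuting derivations $\partial_1,\dotsc,\partial_m$ (see \cite{Wo73}, \cite{McGrail}, \cite{Pierce}). In this case we put $q=1$.
\item The model companion $\fr^n-\dcf_p$ of the theory of fields of characteristic $p>0$ with an additive map $\partial_1$ satisfying
$$\partial_1(xy)=x^q\partial_1(y)+y^q\partial_1(x),$$
where $q=p^n>1$ (see \cite{DerFro}). In this case we put $m=1$.
\end{enumerate}
The word ``differential'' always refers to the operators of $T$, and for $m=1$ we write $\partial$ for $\partial_1$. The \textit{constants} $K^\partial$ of a differential field $K$ are the common zeroes of the operators. We call $K$ \textit{strict} if $p=0$ or $K^\partial=K^p$. These are the differentially perfect fields, and they are the usual base fields for differential closures. We will use the following facts.
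\begin{enumerate}
\item[(F1)] The operators extend uniquely to separable algebraic extensions. Each of them extends to a field of rational functions, with arbitrarily prescribed values on the variables.
\item[(F2)] The theory $T$ is stable, and its models are strict and separably closed.
\item[(F3)] Any isomorphism between strict differential subfields of models of $T$ is elementary.
\end{enumerate}
Fact (F3) is quantifier elimination, in the language with the inverse of the Frobenius map if $p>0$. For $\dcf_{p,m}$ we refer to \cite{McGrail}, \cite{Wo74}, \cite{Sh} and \cite{KLM}. For $\fr^n-\dcf_p$, the first two facts are in \cite{DerFro} and the third is Theorem 2.4 in \cite{Gog}.

For one derivation in positive characteristic, differential closures were constructed by Wood \cite{Wo74} and Shelah \cite{Sh}. The work closest to ours is due to Kowalski, Le\'on S\'anchez and Martin-Pizarro \cite{KLM}. They prove that the non-zero solutions of the Bernoulli equation $\partial x=x^{p^k+1}$, where $k>0$, form a strictly disintegrated strongly minimal set, algebraically independent over $\Ff_p$. It follows that the closure of $\Ff_p$ is not minimal. A fixed strongly minimal set cannot handle all base fields, however: if $K$ already contains infinitely many of its points, then the closure of $K$ adds no transcendental ones.

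In Section 2 we show that every strict field has a unique differential closure (Theorem \ref{exist}). For derivations this is classical, while for $\fr^n-\dcf_p$ we have not seen it stated. In Section 3 we prove the main result (Theorem \ref{main}):
\begin{quote}
\textit{The differential closure of a strict field $K$ is minimal if and only if it is algebraic over $K$.}
\end{quote}
In Section 4 we consider one derivation in positive characteristic and a base field $K$ which is differentially finitely generated over $K^p$. We characterize the isolated types over $K$ (Theorem \ref{isolated}). For countable $K$ we deduce that the closure contains infinitely many algebraically independent copies of itself (Theorem \ref{copies}). The analogues of both statements are false in characteristic zero.

Our starting point is Gogolok's Lemma 2.1 in \cite{Gog}, which says that a strict field is linearly disjoint from the constants of any extension, even when the operators are linear over the constants only up to a power of the Frobenius map. Its proof applies the operators to a shortest linear relation and then uses strictness to extract $p$-th roots. In \cite{Gog} this serves to eliminate quantifiers. Here the lemma turns an algebraic relation between solutions of the equations
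$$\partial z=z^q\left(z^{pq}+c\right)$$
into an eigenvalue problem over the base field (Lemma \ref{eigen}). The method of its proof, applied to differential forms, lets us choose $c$ so that almost all solutions are new (Lemma \ref{logforms}). For $q=1$ and $c=0$ the above equation is the one from \cite{KLM} with $k=1$.

In characteristic zero we use instead a reparametrization of the equation $\partial x=x/(x+1)$ of Rosenlicht and Shelah, and the method of differential forms from \cite{Ax} and \cite{Ros}. What has to be added there is the choice of the parameter. The case $p=0$, $m=1$ of the main result may well be known to specialists.

\vspace{0.5cm}

We work inside a monster model $\Uu$ of $T$. By (F3), any small extension of a strict subfield $K$ of $\Uu$ embeds into $\Uu$ over $K$. We write $K\langle b\rangle$ for the differential field generated by $b$ over $K$, and $K^\sep$ for the separable closure of $K$. For $x\neq 0$ we set
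$$\ell_j(x)=\frac{\partial_j x}{x^q},$$
so that $\ell_j(xy)=\ell_j(x)+\ell_j(y)$.

\section{Differential closures}

We begin with the linear disjointness lemma and the consequences of it which we need. Note that for $p>0$ all $p$-th powers are constants and
$$\partial_j\left(xe^p\right)=e^{pq}\,\partial_j x.$$

\begin{lemma}[{\cite[Lemma 2.1]{Gog}}]
\label{lindisj}
Let $p>0$ and let $K\subseteq E$ be differential fields, where $K$ is strict. Then $K$ is linearly disjoint from $E^\partial$ over $K^p$.
\end{lemma}

\begin{cor}
\label{basic}
In the situation of Lemma \ref{lindisj} the following hold.
\begin{enumerate}
\item The extension $K\subseteq E$ is separable.
\item We have $E^\partial\cap KE^p=E^p$.
\item The field $K^\sep$ is strict.
\end{enumerate}
\end{cor}
\begin{proof}
Item (1) holds because $E^p\subseteq E^\partial$. A basis of $K$ over $K^p$ containing $1$ spans $KE^p$ over $E^p$ and is linearly independent over $E^\partial$, which gives (2). For $E=K^\sep$ we have $E=KE^p$, so (3) follows from (2).
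\end{proof}

In particular, a strict and separably closed subfield of $\Uu$ is relatively algebraically closed in $\Uu$.

\begin{remark}
\label{minprime}
A minimal prime ideal $P$ of a reduced differential ring is a differential ideal. Indeed, for $x\in P$ there is $y\notin P$ with $xy=0$. Then $y^q\partial_j x=-x^q\partial_j y\in P$, so $\partial_j x\in P$.
\end{remark}

\begin{lemma}
\label{simple}
Let $m=1$, let $K$ be strict and let $R=K[b]\subseteq\Uu$ be a differential ring, where $b$ is a finite tuple. Assume that $R$ has no non-zero prime differential ideals and that its field of fractions is strict. Then $\tp(b/K)$ is isolated.
\end{lemma}
\begin{proof}
Take finitely many generators of the ideal of algebraic relations of $b$ over $K$, and add equations expressing $\partial b$ polynomially in $b$. A solution $b'$ of this system defines a differential $K$-homomorphism $R\to\Uu$ with $b\mapsto b'$. Its kernel is zero, so it extends to an isomorphism of strict fields $K(b)\to K(b')$. By (F3) we get $\tp(b'/K)=\tp(b/K)$.
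\end{proof}

\begin{prop}
\label{dense}
Let $K$ be strict and let $\phi(x)$ be a consistent formula over $K$. Then some realization of $\phi$ extends to a finite tuple $b$ such that $\tp(b/K)$ is isolated and $K\langle b\rangle$ is strict. If $p>0$ and $m=1$, we may also require that $K\langle b\rangle=K(b)$.
\end{prop}
\begin{proof}
For $p=0$ this follows from $\omega$-stability (see \cite{McGrail}), so let $p>0$. By model completeness there is a consistent finite system $\Sigma(y)$ of differential polynomial equations over $K$, where $y$ extends $x$, which implies $\phi(x)$.

For $m>1$ we quote three results from Chapter III of \cite{KolBook}. Their separability assumptions hold by Corollary \ref{basic}(1). First, a solution of $\Sigma$ has a differential specialization $b$ over $K$ all of whose differential specializations over $K$ are generic (Section 10 there). Second, for such a $b$ the constants of $K\langle b\rangle$ are separably algebraic over $K\langle b\rangle^pK^\partial=K\langle b\rangle^p$ (also Section 10). They are purely inseparable over this field too, so $K\langle b\rangle$ is strict. Third, the differential ideal of $b$ over $K$ is finitely generated as a radical differential ideal (Sections 4 and 5). By (F3), the vanishing of its generators isolates $\tp(b/K)$.

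Now let $m=1$, with $q$ arbitrary. After adding variables, $\Sigma$ consists of polynomial equations in $y$ and $\partial y$. Let $u$ be a solution, let $F=K(u,\partial u)$ and let $\pi\colon\Uu\to F$ be an $F$-linear projection. Then $(F,\pi\circ\partial)$ is a differential extension of $K$ in which $u$ still solves $\Sigma$. Take field generators of $F$ over $K$ which include $u$, and invert a common denominator of their derivatives. Since $\partial(1/f)=-\partial f/f^{2q}$, we obtain a differential domain which is finitely generated as a $K$-algebra and contains a solution of $\Sigma$.

Among all such domains choose $R$ of the least dimension. Then $R$ has no non-zero prime differential ideals. Let $L$ be its field of fractions, embedded into $\Uu$ over $K$. By Lemma \ref{simple} it remains to show that $L$ is strict.

Suppose that $c\in L^\partial\setminus L^p$. By Corollary \ref{basic}, $L$ is separable over $K$ and $c\notin KL^p$, so $c$ belongs to a separating transcendence basis of $L$ over $K$. After inverting an element of $R$, we may assume that $c\in R$ and that $R$ is smooth over the polynomial ring $K[c]$. The image of the spectrum of $R$ in the affine line is cofinite. Hence there is an irreducible $h\in\Ff_p[X]$ such that $h(c)$ is not a unit of $R$. The ring $R/(h(c))$ is reduced, because $h$ is separable, and it is a differential ring, because $h(c)$ is a constant. By Remark \ref{minprime}, its quotient by a minimal prime ideal contradicts the choice of $R$.
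\end{proof}

\begin{theorem}
\label{exist}
Over every set of parameters, $T$ has a prime model, which is atomic and unique up to isomorphism. In particular, every strict field $K$ has a unique differential closure $M$. Every finite subset of $M$ is contained in a strict subfield $K\langle b\rangle\subseteq M$, where $b$ is finite. If $p>0$ and $m=1$, this subfield can be taken finitely generated over $K$ as a field.
\end{theorem}
\begin{proof}
Definably closed sets are strict differential fields, so by Proposition \ref{dense} isolated types are dense over every set. Hence constructible models exist, and they are prime and atomic. Prime models of a countable stable theory are unique by \cite{ShPrime}. For a finite tuple $a$ from $M$, apply Proposition \ref{dense} to a formula isolating $\tp(a/K)$. We get a formula $\psi(x,y)$ isolating the type of a suitable tuple $b$, and $\psi(a,y)$ is consistent, so it is realized in $M$.
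\end{proof}

The next criterion is standard, and it underlies the classical counterexamples to Sacks' conjecture.

\begin{lemma}
\label{indisc}
Let $K\subseteq M\models T$. If $M$ contains an infinite indiscernible set over $K$, then $M$ has a proper elementary submodel containing $K$.
\end{lemma}
\begin{proof}
Let $I$ be such a set, let $a\in I$ and put $A=K\cup(I\setminus\{a\})$. A formula from $\tp(a/A)$ is satisfied by all elements of $I$ which are not among its parameters. Hence this type is not isolated, and a prime model over $A$ taken inside $M$ does not contain $a$.
\end{proof}

\section{Minimality of the differential closure}

We will produce an infinite indiscernible set in every differential closure which is not algebraic. In positive characteristic there are two steps. We first give a family of equations whose new solutions are algebraically independent over an arbitrary strict field (Proposition \ref{indep}). Then we find a member of this family which has only finitely many old solutions (Proposition \ref{finite}). Characteristic zero is treated in Proposition \ref{zero}.

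\begin{lemma}
\label{eigen}
Let $p>0$ and let $L\subseteq E$ be differential fields, where $L$ is strict. If $h\in LE^p$ is non-zero, $g\in E$ and $\ell_1(h)-g^{pq}\in L$, then $g$ is algebraic over $L$.
\end{lemma}
\begin{proof}
Put $c=\ell_1(h)-g^{pq}$ and write $h=\sum_{i=1}^r l_ie_i^p$, where $e_i\in E$ and $l_1,\dotsc,l_r\in L$ are linearly independent over $L^p$. The equality $\partial_1h-ch^q=g^{pq}h^q$ reads
$$\sum_{i=1}^r\left(\partial_1 l_i-cl_i^q\right)e_i^{pq}=\sum_{i=1}^r l_i^q\,g^{pq}e_i^{pq}.$$
Extend $l_1^q,\dotsc,l_r^q$ to a basis of $L$ over $L^{pq}$. By Corollary \ref{basic}(1), this basis is linearly independent over $E^{pq}$. Let $A_{ki}\in L^{pq}$ be the coordinate of $\partial_1l_i-cl_i^q$ at $l_k^q$. Comparing coordinates, we get
$$\sum_{i=1}^r A_{ki}e_i^{pq}=g^{pq}e_k^{pq}\qquad\text{for } k=1,\dotsc,r.$$
Since $h\neq0$, some $e_i$ is non-zero. Thus $g^{pq}$ is an eigenvalue of a matrix over $L$.
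\end{proof}

\begin{prop}
\label{indep}
Let $p>0$, let $L$ be strict and separably closed, and let
$$Z=\left\{z\in\Uu\setminus L\colon\ \ell_1(z)-z^{pq}\in L \text{ and } \ell_2(z),\dotsc,\ell_m(z)\in L\right\}.$$
Then $Z$ is algebraically independent over $L$, and $L(z_1,\dotsc,z_r)$ is a strict differential field for all $z_1,\dotsc,z_r\in Z$.
\end{prop}
\begin{proof}
Let $z_1,\dotsc,z_r\in Z$ be algebraically independent over $L$, where $r\geq0$. Clearly $F=L(z_1,\dotsc,z_r)$ is a differential field. By induction on $r$, it suffices to show that $F$ is strict and that no other element of $Z$ is algebraic over $F$.

Put $E=F^\sep$ and let $\alpha$ range over $\{0,\dotsc,p-1\}^r$. The $z_i$ form a separating transcendence basis of $E$ over $L$, so the monomials $z^\alpha$ form a basis of $E$ over $LE^p$. Likewise, the $z_i^q$ form a separating transcendence basis of $LE^q$ over $L$, so the monomials $z^{q\alpha}$ are linearly independent over $LE^{pq}$.

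\vspace{0.3cm}
\textbf{Claim 1.} Let $y=\sum_\alpha h_\alpha z^\alpha\neq0$, where $h_\alpha\in LE^p$, and assume that $\ell_j(y)\in LE^{pq}$ for all $j$. If $h_\alpha\neq0$, then $\ell_j(h_\alpha z^\alpha)=\ell_j(y)$ for all $j$.

\textit{Proof of Claim 1.} The equality $\partial_jy=\ell_j(y)y^q$ can be written as
$$\sum_\alpha\left(\partial_jh_\alpha+h_\alpha^q\,\ell_j(z^\alpha)\right)z^{q\alpha}=\sum_\alpha \ell_j(y)h_\alpha^q\,z^{q\alpha}.$$
All the coefficients belong to $LE^{pq}$, so they agree term by term. Dividing by $h_\alpha^q$ gives the claim. \qed

\vspace{0.3cm}
\textbf{Claim 2.} The fields $E$ and $F$ are strict.

\textit{Proof of Claim 2.} Let $y=\sum_\alpha h_\alpha z^\alpha$ be a non-zero constant of $E$. If $h_\alpha\neq0$, then Claim 1 gives
$$\ell_1(h_\alpha)=-\sum_i\alpha_i\ell_1(z_i)\in\Big(-\sum_i\alpha_iz_i\Big)^{pq}+L.$$
By Lemma \ref{eigen}, $\sum_i\alpha_iz_i$ is algebraic over $L$, hence $\alpha=0$. Thus $y\in LE^p$, and $y\in E^p$ by Corollary \ref{basic}(2). So $E$ is strict. Since $F\cap E^p=F^p$, the field $F$ is strict as well. \qed

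\vspace{0.3cm}
Now let $y\in Z$ be algebraic over $F$. As $F$ is strict, we have $y\in E$. Expand $y$ as in Claim 1 and pick $\alpha$ with $h_\alpha\neq0$. Then $y/(h_\alpha z^\alpha)$ is a constant, so it lies in $E^p$ by Claim 2. Therefore $y=hz^\alpha$ for some $h\in LE^p$, and
$$\ell_1(h)=\ell_1(y)-\sum_i\alpha_i\ell_1(z_i)\in\Big(y-\sum_i\alpha_iz_i\Big)^{pq}+L.$$
By Lemma \ref{eigen}, the element $e=y-\sum_i\alpha_iz_i$ is algebraic over $L$, so $e\in L$. We have obtained
$$hz^\alpha=y=e+\sum_i\alpha_iz_i.$$
Since $y\notin L$, some $\alpha_i$ is non-zero. The $L$-linear derivation $z_i\frac{\partial}{\partial z_i}$ of $E$ vanishes on $LE^p$. Applying it to both expressions for $y$ gives $\alpha_iy=\alpha_iz_i$, so $y=z_i$.
\end{proof}

Call a tuple $c=(c_1,\dotsc,c_m)$ \textit{admissible} if $\partial_ic_j=\partial_jc_i$ for all $i,j$. For $m=1$ this is no condition. For $p>0$ and admissible $c$ we define
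$$X_c=\left\{z\in\Uu\setminus\{0\}\colon\ \ell_1(z)=z^{pq}+c_1 \text{ and } \ell_j(z)=c_j \text{ for } j>1\right\}.$$

\begin{cor}
\label{Xc}
Let $p>0$, let $L\subseteq M\models T$, where $L$ is strict and separably closed, and let $c\in L^m$ be admissible. Then $X_c\cap M$ is infinite. Moreover, $X_c\setminus L$ is an algebraically independent and indiscernible set over $L$.
\end{cor}
\begin{proof}
Extend the operators to a field of rational functions $M(z_1,\dotsc,z_r)$ so that every $z_k$ satisfies the equations of $X_c$. If $m>1$, the extended derivations commute, since
$$\partial_i\partial_jz_k=z_k\left(\ell_i(z_k)\ell_j(z_k)+\partial_ic_j\right)$$
is symmetric in $i$ and $j$. As $M$ is existentially closed and $r$ is arbitrary, $X_c\cap M$ is infinite. By Proposition \ref{indep}, the set $X_c\setminus L$ is algebraically independent over $L$, and any bijection between two of its finite subsets extends to an $L$-isomorphism of strict differential fields. Such a map is elementary by (F3).
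\end{proof}

For the second step we need differential forms. Let $q=1$ and let $K\subseteq L$ be differential fields. The space $\Omega_{L/K}$ of K\"ahler differentials carries the commuting Lie derivatives
$$\nabla_j(f\,\dd g)=\partial_j(f)\,\dd g+f\,\dd(\partial_jg).$$
In particular, $\nabla_j(\dd u/u)=\dd\ell_j(u)$. A form is \textit{horizontal} if it is killed by all $\nabla_j$. Suppose that $\sum_if_i\omega_i=0$ is a shortest $L$-linear relation among some horizontal forms and that $f_1=1$. Then all $f_i$ are constants, because applying $\nabla_j$ would otherwise give a shorter relation.

\begin{lemma}
\label{horizontal}
Let $q=1$ and $L=K\langle b\rangle^\sep$, where $b$ is finite. Then the horizontal forms in $\Omega_{L/K}$ span a finite-dimensional space over $L$, and they form a finite-dimensional space over $L^\partial$.
\end{lemma}
\begin{proof}
The ring of differential operators $L[\partial_1,\dotsc,\partial_m]$ is left Noetherian, since its associated graded ring is a polynomial ring. It acts on $\Omega_{L/K}$ through the $\nabla_j$, and this module is generated by $\dd b$. The $L$-span of the horizontal forms is a submodule, so it is generated by finitely many horizontal forms. These span it over $L$. The second statement follows from the first by the observation about shortest relations.
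\end{proof}

The next proof follows the pattern of the proof of Lemma \ref{lindisj} in \cite{Gog}. The roots are extracted by the computation behind the Cartier operator.

\begin{lemma}
\label{logforms}
In the situation of Lemma \ref{horizontal}, assume that $p>0$ and that $L$ is strict. Then only finitely many horizontal forms in $\Omega_{L/K}$ are of the shape $\dd u/u$.
\end{lemma}
\begin{proof}
These forms make up a vector space over $\Ff_p$. By Lemma \ref{horizontal}, it suffices to show that a shortest $L$-linear relation
$$\sum_if_i\frac{\dd u_i}{u_i}=0,\qquad f_1=1,$$
among any family of them has its coefficients in $\Ff_p$. The $f_i$ are constants, so $f_i=e_i^p$ with $e_i\in L$.

Let $D$ be a $K$-linear derivation of $L$. Then $D^p$ is one as well, so
$$\sum_ie_i^p\,\frac{Du_i}{u_i}=0\qquad\text{and}\qquad\sum_ie_i^p\,\frac{D^pu_i}{u_i}=0.$$
Apply $D^{p-1}$ to the first equality and use Jacobson's identity
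$$D^{p-1}\left(\frac{Du}{u}\right)=\frac{D^pu}{u}-\left(\frac{Du}{u}\right)^p.$$
In view of the second equality, we get $\left(\sum_ie_iDu_i/u_i\right)^p=0$. Since $D$ is arbitrary, $\sum_ie_i\,\dd u_i/u_i=0$. As $e_1=1$ and the original relation is shortest, we have $e_i=f_i=e_i^p$ for all $i$.
\end{proof}

\begin{prop}
\label{finite}
Let $p>0$ and let $K\subseteq K\langle b\rangle$ be a transcendental extension of strict fields, where $b$ is finite. If $q>1$, assume that $K\langle b\rangle=K(b)$. Put $L=K\langle b\rangle^\sep$. Then $X_c\cap L$ is finite for some admissible $c\in L^m$.
\end{prop}
\begin{proof}
By Corollary \ref{basic}(3), $L$ is strict and we may replace $K$ by $K^\sep$.

\vspace{0.3cm}
\textbf{Case 1.} $q=1$.

Recall that the kernel of $\dd\colon L\to\Omega_{L/K}$ is $KL^p$. We first check that $\Omega_{L/K}\neq0$. Otherwise the entries of $b$ are $K$-linear combinations of finitely many $p$-th powers, and all their derivatives are $K$-linear combinations of the same $p$-th powers. Then $K\langle b\rangle$ is a finitely generated transcendental field extension of $K$, so $\Omega_{L/K}\neq0$ after all.

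Take $t\in L$ with $\dd t\neq0$. Since $L$ is strict, $\partial_kt\neq0$ for some $k$. The elements $\partial_kt$ and $\partial_kt/t$ cannot both lie in $KL^p$, as their quotient is $t$. Both tuples $(\partial_jt)_j$ and $(\partial_jt/t)_j$ are admissible. Let $c$ be one of them with $\dd c_k\neq0$.

For $z\in X_c\cap L$ and every $j$ we have
$$\nabla_j\left(\frac{\dd z}{z}\right)=\dd\ell_j(z)=\dd c_j.$$
In particular $\dd z\neq0$. Moreover, for $y,z\in X_c\cap L$ the form $\dd z/z-\dd y/y$ is horizontal. By Lemma \ref{logforms}, the map $z\mapsto\dd z/z$ takes finitely many values on $X_c\cap L$.

We show that this map is injective. If $\dd z/z=\dd y/y$, then $h=z/y$ belongs to $KL^p$ and $\ell_1(h)=(z-y)^p$. Lemma \ref{eigen} for the extension $K\subseteq L$ gives $z-y\in K$. Hence $\dd z=\dd y\neq0$, and therefore $z=y$.

\vspace{0.3cm}
\textbf{Case 2.} $q>1$.

Let $t_1,\dotsc,t_d$ be a separating transcendence basis of $L$ over $K$. Put $F=KL^q$, so that $[L:F]=q^d$, and consider the $L^q$-vector space
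$$W=F+L^q\partial t_1+\dotsb+L^q\partial t_d.$$
The set of $x\in L$ with $\partial x\in W$ is a ring containing $K$, $L^p$ and all $t_i$, so it equals $L$. Thus $\ell_1(z)-z^{pq}\in W$ for all non-zero $z\in L$. If $W\neq L$, then $X_c\cap L$ is empty for any $c\in L\setminus W$.

Suppose that $W=L$. Then $q^d\leq d+1$, so $q=2$ and $d=1$. From $L=F+L^2\partial t_1$ and $[L:F]=2$ we get $\partial t_1\notin F$ and $F=L^2$. Hence $L=L^2+L^2t_1$, and so $\ell_1(z)\in L^2\partial t_1$ for all non-zero $z\in L$. Such an element is never a non-zero square, so $X_0\cap L$ is empty.
\end{proof}

In characteristic zero we use the following result of Ax and Rosenlicht (see \cite{Ax} and Proposition 4 in \cite{RosLiou}). Let $F\subseteq E$ be fields of characteristic zero and let $\gamma_1,\dotsc,\gamma_r\in F$ be linearly independent over $\Qq$. If $\sum_i\gamma_i\,\dd u_i/u_i+\dd v=0$ in $\Omega_{E/F}$, then $v$ and all $u_i$ are algebraic over $F$. Consequently, if $F$ is algebraically closed and $C$ is a subfield of $F$, then the $C$-linear map
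$$\rho_{E/F}\colon\left(C\otimes_\Zz E^\times/F^\times\right)\oplus E/F\longrightarrow\Omega_{E/F},\qquad(\gamma\otimes u,v)\mapsto\gamma\frac{\dd u}{u}+\dd v$$
is injective.

\begin{prop}
\label{zero}
Let $p=0$ and assume that the differential closure $M$ of $K$ is not algebraic over $K$. Then $M$ contains an infinite set which is algebraically independent and indiscernible over $K$.
\end{prop}
\begin{proof}
By quantifier elimination, every formula in the type of a constant transcendental over $K$ is satisfied by a rational number. Such a type is not isolated, so $C=M^\partial$ is contained in the algebraic closure $F$ of $K$. Take $t\in M\setminus F$ and let $L$ be the algebraic closure of $F\langle t\rangle$. For $w\in L^\times$ put
$$Y_w=\left\{z\in M^\times\colon\ \ell_j(wz)+\partial_jz=0\text{ for }j=1,\dotsc,m\right\}.$$

\vspace{0.3cm}
\textbf{Claim 1.} There is $w\in L^\times$ such that $Y_w\cap L$ is empty.

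\textit{Proof of Claim 1.} By Lemma \ref{horizontal}, the preimage of the horizontal forms under $\rho_{L/F}$ has finite dimension over $C$. So it is contained in the $C$-span of finitely many elements $(1\otimes u_i,0)$ and $(0,v_k)$. By the Nullstellensatz there is an $F$-homomorphism $F[t,u_i^{\pm1},v_k]_{i,k}\to F$. Extend it to a place of $L$ and let $\nu$ be the corresponding valuation. Then $\nu$ is trivial on $F$, $\nu(u_i)=0$ and $\nu(v_k)\geq0$. Let $t_0\in F$ be the image of $t$ and put $w=t-t_0$, so that $\nu(w)>0$.

If $z\in Y_w\cap L$, then $\rho_{L/F}(1\otimes wz,z)$ is horizontal. Hence $z\in F+\sum_kCv_k$, which gives $\nu(z)\geq0$. Also $1\otimes wz$ is in the $C$-span of the $1\otimes u_i$, which gives $\nu(wz)=0$. This contradicts $\nu(w)>0$. \qed

\vspace{0.3cm}
\textbf{Claim 2.} For this $w$, the set $Y_w$ is algebraically independent over $L$.

\textit{Proof of Claim 2.} Let $z_1,\dotsc,z_r$ be a minimal dependent subset. By Claim 1 we have $r\geq2$. In $\Omega_{M/L}$ there is, up to a scalar, exactly one linear relation between $\dd z_1,\dotsc,\dd z_r$, and all its coefficients are non-zero. The forms $(1+1/z_i)\,\dd z_i$ are non-zero and horizontal, so there are $\gamma_i\in C^\times$ with
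$$\sum_i\gamma_i\left(\frac{\dd z_i}{z_i}+\dd z_i\right)=0.$$
Since $\rho_{M/L}$ is injective, both $\sum_i\gamma_i\,\dd z_i/z_i$ and $\sum_i\gamma_i\,\dd z_i$ vanish. These two relations are proportional, so $z_1=z_2$, a contradiction. \qed

\vspace{0.3cm}
For $z\neq0,-1$, the equations of $Y_w$ say that $\partial_jz=f(z)\ell_j(w)$, where $f(z)=-z/(z+1)$. These formulas define commuting derivations on a field of rational functions over $M$, because
$$\partial_i\partial_jz=f'(z)f(z)\ell_i(w)\ell_j(w)+f(z)\,\partial_i\ell_j(w)$$
is symmetric in $i$ and $j$. As $M$ is existentially closed, $Y_w$ is infinite. By Claim 2 and (F3), it is an indiscernible set over $L$.
\end{proof}

We can now put the pieces together.

\begin{theorem}
\label{main}
Let $T$ be $\dcf_{p,m}$, where $p\geq0$ and $m\geq1$, or $\fr^n-\dcf_p$. Let $K$ be a strict differential field and let $M$ be its differential closure. The following are equivalent.
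\begin{enumerate}
\item $M$ is minimal over $K$.
\item $M$ contains no infinite indiscernible set over $K$.
\item $M$ has finite transcendence degree over $K$.
\item $M$ is algebraic over $K$, that is, $M=K^\sep$.
\end{enumerate}
\end{theorem}
\begin{proof}
The two forms of (4) agree, since $M$ is separably closed and separable over $K$. Clearly (4) implies (3). It also implies (1), since all models of $T$ are separably closed. By Lemma \ref{indisc}, (1) implies (2).

Assume that (4) fails. We will find an infinite subset of $M$ which is algebraically independent and indiscernible over $K$, so that both (2) and (3) fail. For $p=0$ this is Proposition \ref{zero}. Let $p>0$. By Theorem \ref{exist} there is a finite tuple $b$ in $M$ satisfying the assumptions of Proposition \ref{finite}. The field $L=K\langle b\rangle^\sep\subseteq M$ is strict, and $X_c\cap L$ is finite for some admissible $c\in L^m$. By Corollary \ref{Xc}, the set $(X_c\cap M)\setminus L$ is as required.
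\end{proof}

\begin{cor}
If a model of $T$ has finite transcendence degree over a strict differential subfield $K$, then $K^\sep$ is already a model of $T$.
\end{cor}
\begin{proof}
The closure of $K$ embeds into this model over $K$, so it satisfies condition (3) of Theorem \ref{main}.
\end{proof}

Lemma \ref{lindisj} is proved in \cite{Gog} for a much wider class of operators, which suggests the following.

\begin{question}
Does Theorem \ref{main} hold for the theories of fields with $B$-operators from \cite{BHKK}, when $B$ is local and the model companion exists?
\end{question}

\section{Finitely generated base fields}

In this section $T=\dcf_{p,1}$ and $p>0$. We call a differential field $K$ \textit{$\partial$-finite} if $K=K^p\langle e\rangle$ for some finite tuple $e$. Finitely generated differential fields are $\partial$-finite. So are all differential fields of finite degree of imperfection, for example $\Ff_p((t))$ with $\dd/\dd t$. A \textit{finitely generated extension} will mean a differential field extension which is finitely generated as an extension of fields. Such extensions preserve $\partial$-finiteness.

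We will show that over a $\partial$-finite field strictness alone forces isolation, and deduce a much stronger failure of minimality. We use the absolute differentials $\Omega_R=\Omega_{R/\Ff_p}$ of a differential ring $R$, with the Lie derivative $\nabla$ defined as before.

\begin{lemma}
\label{filtration}
Let $R$ be a Noetherian differential ring of characteristic $p$ and let $y$ be a finite tuple from $R$. Let $W_i\subseteq\Omega_R$ be the submodule generated by $\dd y,\dotsc,\dd(\partial^iy)$. Then there is $i_0\geq0$ such that $\nabla$ induces an $R$-linear isomorphism $W_i/W_{i-1}\to W_{i+1}/W_i$ for every $i>i_0$.
\end{lemma}
\begin{proof}
Put $W_{-1}=0$. The induced maps are $R$-linear and surjective for all $i\geq0$. The kernels of the compositions $W_0\to W_{i+1}/W_i$ form an ascending chain of submodules of $W_0$, which stabilizes.
\end{proof}

\begin{theorem}
\label{isolated}
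Let $K$ be strict and $\partial$-finite, and let $a$ be a finite tuple. Then $\tp(a/K)$ is isolated if and only if $a$ lies in a strict finitely generated extension of $K$ inside $\Uu$.
\end{theorem}
\begin{proof}
One implication is in Theorem \ref{exist}. For the other, let $L$ be a strict finitely generated extension of $K$ containing $a$. As in the proof of Proposition \ref{dense}, $L$ is the field of fractions of a differential ring $R=K[b]$, where $b$ is finite and extends $a$. By Lemma \ref{simple}, it suffices to show that, after inverting one element, $R$ has no non-zero prime differential ideals.

Write $K=K^p\langle e\rangle$ and apply Lemma \ref{filtration} to $y=(b,e)$. We have $\Omega_R=\bigcup_iW_i$. This equality and the conclusion of the lemma are preserved by localization. Choose $x_1,\dotsc,x_s\in R$, among the derivatives of $y$ of order at most $i_0$, whose differentials form a basis of $W_{i_0}\otimes_RL\subseteq\Omega_L$. The monomials $x^\alpha$ with $0\leq\alpha_k<p$ are then linearly independent over $L^p=L^\partial$, so their Wronskian is non-zero. After inverting an element of $R$, we may assume that:
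\begin{enumerate}
\item[(i)] this Wronskian is a unit of $R$;
\item[(ii)] $W_{i_0}$ is generated by $\dd x_1,\dotsc,\dd x_s$;
\item[(iii)] $W_{i_0+1}/W_{i_0}$ is free, hence so is $W_{i+1}/W_i$ for all $i\geq i_0$.
\end{enumerate}

Let $P$ be a prime differential ideal of $R$ and let $E$ be the field of fractions of $R/P$. Since $E$ is separable over $\Ff_p$, the conormal sequence
$$0\longrightarrow PR_P/P^2R_P\longrightarrow\Omega_R\otimes_RE\longrightarrow\Omega_E\longrightarrow0$$
is exact (Theorems 25.2 and 26.9 in \cite{Mats}). The operator $\nabla$ acts compatibly on the last two spaces. So the image $N$ of the first space is finite-dimensional and stable under $\nabla$.

By (iii), the spaces $\overline W_i=W_i\otimes_RE$ for $i\geq i_0$ form a chain of subspaces with union $\Omega_R\otimes_RE$. If $\omega\in\overline W_i\setminus\overline W_{i-1}$ and $i>i_0$, then $\nabla^k\omega\in\overline W_{i+k}\setminus\overline W_{i+k-1}$ for all $k$, so these forms are linearly independent. Therefore $N\subseteq\overline W_{i_0}$.

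By (i), the images in $E$ of the monomials $x^\alpha$ are linearly independent over $E^\partial$, hence over $E^p$. Thus the images of $\dd x_1,\dotsc,\dd x_s$ in $\Omega_E$ are linearly independent. By (ii), the map $\overline W_{i_0}\to\Omega_E$ is injective, so $N=0$. Nakayama's lemma gives $P=0$.
\end{proof}

\begin{remark}
In characteristic zero, a type of finite rank which adds no new constants need not be isolated, even over the empty set (see \cite{BLLM} and \cite{LSM}). The use of a determinant to locate invariant subvarieties in positive characteristic appears, for vector fields on affine space, in Pereira's paper \cite{Pereira}. Lemma \ref{filtration} is what makes one determinant sufficient when $[K:K^p]$ is infinite.
\end{remark}

\begin{lemma}
\label{makestrict}
Let $K$ be strict and $\partial$-finite. Then every finitely generated extension $E$ of $K$ embeds over $K$ into a strict finitely generated extension of $K$.
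\end{lemma}
\begin{proof}
By Lemma \ref{lindisj}, the fields $KE^p$ and $E^\partial$ are linearly disjoint over $E^p$. Hence $[E^\partial:E^p]\leq[E:KE^p]<\infty$, and we argue by induction on $[E^\partial:E^p]$.

We first check that $\partial\colon E\to E$ is not surjective. Write $E=E^p\langle y\rangle$ with $y$ finite and apply Lemma \ref{filtration} to $R=E$. The fields
$$E_i=E^p\left(y,\dotsc,\partial^iy\right)=\left\{f\in E\colon\dd f\in W_i\right\}$$
are finite over $E^p$. By the choice of $i_0$, if $\partial f\in E_{i_0+1}$ then $f\in E_{i_0}$. If $\partial$ were surjective, it would therefore map $E_{i_0}$ onto $E_{i_0+1}\supseteq E_{i_0}$. This is impossible for an $E^p$-linear map with non-zero kernel.

Suppose that $E$ is not strict. Take $c\in E^\partial\setminus E^p$ and $g\in E\setminus\partial E$. As $c$ is a constant, $\partial$ extends to $E'=E(u)$, where $u^p=c$, by $\partial u=g$. If $\sum_{k=0}^rf_ku^k$ were a constant, with $f_k\in E$, $f_r\neq0$ and $0<r<p$, then the two highest coefficients of its derivative would give
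$$\partial f_r=0\qquad\text{and}\qquad g=\partial\left(-\frac{f_{r-1}}{rf_r}\right),$$
contrary to the choice of $g$. So $(E')^\partial=E^\partial$, whereas $(E')^p=E^p(c)$. The inductive assumption applies to $E'$.
\end{proof}

\begin{theorem}
\label{copies}
Let $K$ be strict and $\partial$-finite, and let $M$ be its differential closure.
\begin{enumerate}
\item Every finitely generated extension of $K$ embeds into $M$ over $K$.
\item If $K$ is countable, then there are $K$-embeddings $\sigma_0,\sigma_1,\dotsc\colon M\to M$ whose images are algebraically independent over $K$. In particular, $\sigma_0(M)\cap\sigma_1(M)=K^\sep$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), we may assume by Lemma \ref{makestrict} that the extension is strict. Embed it into $\Uu$ over $K$. By Theorem \ref{isolated}, the type of a tuple of its generators is isolated, so it is realized in $M$.

For (2), note that $M$ is countable. By Theorem \ref{exist}, it is the union of a chain $K=L_0\subseteq L_1\subseteq\dotsb$ of strict finitely generated extensions of $K$. We build the embeddings in stages. At each stage every $\sigma_j$ is defined on some $L_i$, almost all of them only on $L_0$, and the images are algebraically independent over $K$. It suffices to show that a given $\sigma_j$ can be extended from $L_i$ to $L_{i+1}$ with these conditions preserved.

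Let $F\subseteq M$ be a strict finitely generated extension of $K$ containing all the current images. We view $F$ as an extension of $L_i$ through $\sigma_j$. By Corollary \ref{basic}(1), the differential ring $F\otimes_{L_i}L_{i+1}$ is reduced. Let $E$ be the field of fractions of its quotient by a minimal prime ideal. By Remark \ref{minprime}, $E$ is a finitely generated extension of $F$, and in it $F$ and $L_{i+1}$ are algebraically independent over $L_i$. By (1) applied to $F$, the field $E$ embeds over $F$ into the closure of $F$, hence into $M$. This extends $\sigma_j$ to $L_{i+1}$. The transcendence degree of the compositum of all the images grows by that of $L_{i+1}$ over $L_i$, so the images remain independent.
\end{proof}

\begin{remark}
The intersection of the images of all $K$-embeddings $M\to M$ is called the \textit{minimal closure} of $K$ (see \cite{MP} and \cite{Mer}). By Theorem \ref{copies}, it equals $K^\sep$ for every countable, strict and $\partial$-finite $K$. Characteristic zero is different. The solutions of $\partial x=1$ in the closure of $\Qq$ differ by algebraic numbers, so every differentially closed subfield contains all of them.
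\end{remark}

For an arbitrary strict $K$, Theorem \ref{main} shows only that the minimal closure is a proper subfield of $M$ unless $M=K^\sep$.

\begin{question}
Is the minimal closure of $K$ equal to $K^\sep$ for every strict ordinary differential field $K$ of positive characteristic?
\end{question}

\end{document}
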